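\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prob}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ci}{\mathrel{\sim_i}}
\newcommand{\inv}{^{-1}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\fr}{\mathcal{FI}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\tet}{\theta}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ima}{im}
\DeclareMathOperator{\spa}{span}

\title{Conjugacy in Free Inverse Semigroups without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elements $a$ and $b$ of an inverse semigroup $S$ are conjugate when $g\inv ag=b$ and $gbg\inv=a$ for some $g\in S^1$.
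Ara\'ujo, Kinyon and Konieczny proved that a free inverse semigroup has finite conjugacy classes and a decidable
conjugacy problem. We derive both statements from the universal property, by means of one short lemma.
The proof uses no canonical words, Munn trees or free groups, and it does not assume a solution of the word problem.
We also include a brief proof of their description of conjugacy in symmetric inverse semigroups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

In a group, the equations $g\inv ag=b$ and $gbg\inv=a$ say the same thing, and either one defines conjugacy.
In an inverse semigroup they are no longer equivalent, and one asks for both.

\begin{definition}
Let $S$ be an inverse semigroup and $a,b\in S$. We call $a$ and $b$ \emph{conjugate}, and write $a\ci b$, if
\[
g\inv ag=b\quad\text{and}\quad gbg\inv=a\qquad\text{for some }g\in S^1.
\]
\end{definition}

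Ara\'ujo, Kinyon and Konieczny \cite{AKK} studied this relation in many classes of inverse semigroups.
The longest argument in their paper establishes that the free inverse semigroup $\fr(X)$, on any nonempty set $X$, has
finite conjugacy classes and a decidable conjugacy problem \cite[Thms.~3.15 and~3.17]{AKK}.
Our aim is a simpler proof of this theorem. We obtain it in the following form (Section~\ref{sec:free}).
\begin{itemize}
\item[(1)] An element of $\fr(X)$ given by a word of length $n$ has at most $(n+1)^2$ conjugates (Theorem~\ref{tfin}).
\item[(2)] Conjugacy of words $u$ and $v$ in $\fr(X)$ can be tested in monoids of partial injections on at most
$|u|+|v|+2$ points, and so it is decidable (Theorem~\ref{tdec}).
\end{itemize}
The other classification on which \cite{AKK} dwells is that for the symmetric inverse semigroup $\mi(X)$
\cite[Thm.~2.10]{AKK}. We prove it in Section~\ref{sec:sym}, where we also fix notation. It is not needed for (1) or (2).
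\begin{itemize}
\item[(3)] The cycle-chain-ray type is a complete conjugacy invariant in $\mi(X)$ (Theorem~\ref{tsym}).
\end{itemize}

Let us review the earlier approaches to $\fr(X)$. The proof in \cite{AKK} starts from the canonical words of
Poliakova and Schein \cite{PoSc05}. It analyzes conjugation by one letter, arranges the conjugates in a tree,
and combines an induction with K\"onig's Lemma. Its algorithm calls a solution of the word problem.
The journal version \cite[Thm.~7.9]{AKK19} describes conjugacy in terms of Munn trees:
two words are conjugate exactly when they have the same underlying tree, and the path between their initial vertices
has the same label as the path between their terminal vertices. We quote this from Carvalho and Monteiro \cite{CaMo26}, who use it to
study conjugacy languages. Finiteness and decidability follow quickly from that description, but it rests on Munn's theorem
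\cite{Mu74} that birooted word trees classify the elements of $\fr(X)$.
Choffrut \cite{Ch93} had earlier used Munn trees for a different conjugacy relation.

Thus both routes first determine what the elements of $\fr(X)$ are. Ours omits this step.
We let the generators act by right multiplication on a finite subset of $\fr(X)$ itself.
Since the semigroup is free, this defines a representation, however the subset is chosen.
We never have to know which of the listed members of the subset are equal.

The ingredients have a history. The action is a restriction of the Wagner--Preston representation \cite[Thm.~5.1.7]{Ho95}.
Restricting a regular action to the prefixes of a word is the classical way to show that free groups are residually finite.
Our finite set plays the role of the vertex set of a Munn tree or of a Sch\"utzenberger graph in the sense of Stephen \cite{St90},
and the finiteness of Green's classes and the residual finiteness of $\fr(X)$ go back at least to \cite{Mu74}.
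Deciding conjugacy through finite quotients is familiar from group theory \cite{Mo66}.
What we contribute is the direct passage from the universal property to (1) and (2).

We end the introduction by listing the general facts that we use \cite[\S\S5.1--5.2]{Ho95}.
In an inverse semigroup, idempotents commute, $(a\inv)\inv=a$, and $(ab)\inv=b\inv a\inv$. Homomorphisms preserve inverses.
The \emph{natural partial order}, in which $a\leq b$ means that $a=eb$ for some idempotent $e$, is compatible with
multiplication, and $eaf\leq a$ whenever $e$ and $f$ are idempotents.

\section{Conjugacy in symmetric inverse semigroups}
\label{sec:sym}

Let $\mi(X)$ be the inverse monoid of partial injections on a set $X$, and put $\mi_k=\mi(\{1,\ldots,k\})$.
Maps act on the right, and we identify a map $\al$ with the set of pairs $(x,x\al)$.
Let $\Gamma(\al)$ be the digraph with vertex set $\spa(\al)=\dom(\al)\cup\ima(\al)$ whose arcs are these pairs.
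This digraph is a standard tool (see \cite{AKKM17}), and we claim no new idea in this section.
The theorem below can also be deduced from \cite[Cor.~5.2]{Ko18}.

In $\Gamma(\al)$, no vertex is isolated, and all in-degrees and out-degrees are at most $1$.
The connected component of $x$ consists of those points $x\al^n$ ($n\in\mathbb Z$) that are defined,
and the exponents that occur form an interval. If two exponents give the same point, then the component contains a directed
\emph{cycle}, and by the degree bound it equals that cycle. Otherwise it is a copy of the interval, with arcs $n\to n+1$.
It is then a \emph{chain}, a \emph{right ray}, a \emph{left ray} or a \emph{double ray}, according as the interval is finite,
bounded only below, bounded only above, or all of $\mathbb Z$.
The \emph{cycle-chain-ray type} of $\al$ records the cardinal number of cycles of each length, of chains of each length, and of rays
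of each kind. In other words, it counts the components of $\Gamma(\al)$ in each isomorphism class.

\begin{theorem}
\label{tsym}
For $\al,\bt\in\mi(X)$, we have $\al\ci\bt$ if and only if their cycle-chain-ray types agree.
\end{theorem}
\begin{proof}
The types agree exactly when $\Gamma(\al)\cong\Gamma(\bt)$. For every $\tau\in\mi(X)$,
\begin{equation}\label{erel}
\tau\inv\al\tau=\{(x\tau,y\tau):(x,y)\in\al\text{ and }x,y\in\dom(\tau)\}.
\end{equation}
Suppose $\tau\bt\tau\inv=\al$ and $\tau\inv\al\tau=\bt$. The first equation gives $\spa(\al)\subseteq\dom(\tau)$.
By \eqref{erel}, the second then says that $\tau$ restricts to an isomorphism from $\Gamma(\al)$ onto $\Gamma(\bt)$.
Conversely, such an isomorphism is an element $\tau$ of $\mi(X)$, and \eqref{erel}, applied to $\tau,\al$ and to $\tau\inv,\bt$,
gives both equations.
\end{proof}

\section{Conjugacy in free inverse semigroups}
\label{sec:free}

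Let $X$ be a nonempty set, finite or infinite. By definition, $\fr(X)$ is generated by $X$ as an inverse semigroup,
and every map from $X$ to an inverse semigroup extends to a homomorphism on $\fr(X)$.
Let $M$ be $\fr(X)$ with an identity adjoined, so that conjugating elements range over $M$.
Every map from $X$ to an inverse monoid then extends to a monoid homomorphism on $M$.

Each element of $M$ is the value of a word over $Y=X\cup X\inv$, and we use one symbol for a word and its value.
For a word $u=y_1\cdots y_n$ of length $|u|=n$, let $u\inv$ be the word $y_n\inv\cdots y_1\inv$, and put
\[
Q(u)=\{\,u\inv y_1\cdots y_i : 0\leq i\leq n\,\}\subseteq M.
\]
This set has at most $n+1$ elements.

\begin{lemma}
\label{lact}
For every subset $Q$ of $M$, there is a monoid homomorphism $M\to\mi(Q)$, $s\mapsto\tet_s$, such that:
\begin{itemize}
\item[\rm(1)] $q\tet_s=qs$ for all $s\in M$ and $q\in\dom(\tet_s)$;
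\item[\rm(2)] $u\inv\in\dom(\tet_u)$ for every word $u$ with $Q(u)\subseteq Q$.
\end{itemize}
\end{lemma}
\begin{proof}
For $y\in Y$, let
\[
\tet_y=\{(q,r)\in Q\times Q : qy=r\text{ and }ry\inv=q\}.
\]
Each entry of such a pair determines the other, so $\tet_y\in\mi(Q)$. Also $\tet_{y\inv}=\tet_y\inv$.
Hence the homomorphism that extends $x\mapsto\tet_x$ ($x\in X$) sends every $y\in Y$ to $\tet_y$.
Statement (1) holds for letters, and therefore for their products.

For (2), let $u=y_1\cdots y_n$ and $q_i=u\inv y_1\cdots y_i\in Q$. Fix $i\geq1$ and write $u=pyt$, where
$p=y_1\cdots y_{i-1}$ and $y=y_i$. Then $q_{i-1}y=q_i$ and, as idempotents commute,
\[
q_iy\inv=t\inv y\inv(p\inv p)(yy\inv)=t\inv y\inv(yy\inv)(p\inv p)=t\inv y\inv p\inv p=q_{i-1}.
\]
So $\tet_{y_i}$ sends $q_{i-1}$ to $q_i$ for each $i$, and $\tet_u=\tet_{y_1}\cdots\tet_{y_n}$ is defined at $q_0=u\inv$.
\end{proof}

Both main results follow from this lemma.

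\begin{theorem}
\label{tfin}
Every conjugacy class of $\fr(X)$ is finite. More precisely, a word $u$ of length $n$ has at most $(n+1)^2$ conjugates.
\end{theorem}
\begin{proof}
Suppose $g\inv ug=v$ and $gvg\inv=u$. Apply Lemma~\ref{lact} with $Q=Q(u)$.
The map $\tet_u=\tet_g\tet_{vg\inv}$ is defined at $u\inv$. Hence so is $\tet_g$, and $u\inv g=u\inv\tet_g\in Q(u)$.
The same argument for $u\inv=gv\inv g\inv$ gives $ug\in Q(u\inv)$. Therefore
\[
v=g\inv uu\inv ug=(u\inv g)\inv\, u\inv\,(ug)
\]
has the form $q\inv u\inv r$ with $q\in Q(u)$ and $r\in Q(u\inv)$. There are at most $(n+1)^2$ such pairs $(q,r)$.
\end{proof}

\begin{theorem}
\label{tdec}
Let $u,v$ be nonempty words over $Y$, and let $X_0$ be the set of $x\in X$ such that $x$ or $x\inv$ occurs in $u$ or $v$.
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $u\ci v$ in $\fr(X)$;
\item[\rm(b)] for every $k$ with $1\leq k\leq|u|+|v|+2$ and every map $\phi:X_0\to\mi_k$, the values of $u$ and $v$ under $\phi$
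are conjugate in the inverse submonoid of $\mi_k$ generated by $X_0\phi$.
\end{itemize}
Consequently, $\fr(X)$ has a decidable conjugacy problem.
\end{theorem}
\begin{proof}
(a)$\implies$(b): Send every generator outside $X_0$ to the identity. Then $\phi$ extends to a homomorphism from $M$ to
the submonoid in question, and homomorphisms preserve conjugacy.

(b)$\implies$(a): Apply Lemma~\ref{lact} with $Q=Q(u)\cup Q(v)$, which has at most $|u|+|v|+2$ elements.
By (b) for the map $x\mapsto\tet_x$, there is $g\in M$ with
\[
\tet_{gvg\inv}=\tet_u\quad\text{and}\quad\tet_{g\inv ug}=\tet_v.
\]
By the lemma, we may evaluate the first equation at $u\inv$, obtaining $u\inv gvg\inv=u\inv u$.
Thus $u=uu\inv\cdot gvg\inv\leq gvg\inv$. In the same way, $v\leq g\inv ug$. Now
\[
u\leq gvg\inv\leq gg\inv\, u\, gg\inv\leq u,
\]
so $u=gvg\inv$. Symmetrically, $v=g\inv ug$.

Finally, (b) involves finitely many maps into explicitly given finite monoids, so it can be checked by exhaustive search.
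\end{proof}

\begin{rem}
In (b), the conjugating element must come from the submonoid generated by $X_0\phi$.
Indeed, for $x\in X$, the values of $x$ and $x\inv$ are always conjugate in the full monoid $\mi_k$, by Theorem~\ref{tsym}.
But $x$ and $x\inv$ are not conjugate in $\fr(X)$, as one sees by sending $x$ to a generator of the group $\mathbb Z$.
\end{rem}

\section{Problems}
\label{sec:problems}

We have made no attempt to optimize the bound in Theorem~\ref{tfin} or the algorithm in Theorem~\ref{tdec}.
For actual computation, the description in \cite{AKK19} is the better tool.
On the other hand, Theorem~\ref{tdec} shows that nonconjugate elements of $\fr(X)$ remain nonconjugate in some finite quotient.
Freeness was used only to extend maps defined on the generators. When there are defining relations, the restricted maps $\tet_y$
need not satisfy them, which suggests the following.

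\begin{prob}
For which varieties of inverse semigroups do finite quotients separate the conjugacy classes of the relatively free objects?
\end{prob}

\end{document}
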